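# The Fermat equation and inert primes, without Faltings' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus proved the second case of Fermat's Last Theorem over a number field $K$ for every prime exponent $p\ge 5$ which is inert in $K$ and does not divide the class number of $K(\mu_p)$. His argument ends with an appeal to Faltings' theorem. We give a short proof which needs only one extraction of a $p$th root, one quadratic identity and an elementary height estimate. It also applies when $p$ is merely unramified in $K$.

## Introduction

Let $p\ge 5$ be a prime and $K$ a number field with ring of integers $O_K$. The second case of Fermat's Last Theorem over $K$ concerns the solutions in $O_K$ of

$$x^p+y^p+z^p=0,\qquad xyz\neq 0,$$

in which $z$ is a multiple of $p$ and $xy$ is prime to $p$. As in [6], we call $p$ *$K$-regular* when the class number of $K(\mu_p)$ is prime to $p$.

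For $K$-regular exponents, such solutions were excluded by Kummer when $K=\mathbb Q$ (see [8], chap. 9), and by Hao and Parry in 1984 when $K$ is quadratic and $p$ splits in $K$ ([4], th. 3). In 2014, Kraus excluded them for every $K$ in which $p$ is inert ([6]). His proof, the only one we know of, builds from one solution infinitely many points on finitely many twists of the Fermat curve, which contradicts Faltings' theorem ([2]).

We rewrite his construction in a single variable. It then consists of taking a $p$th root and applying a fixed rational function of degree $2$. Since $2<p$, heights stay bounded under iteration, so it is enough to know that a number field has finitely many elements of bounded height. Most of the algebra of [6] also disappears. There are no common ideal factors to remove and no unknown units to compare, the main proof does not pass to a subfield of $K(\mu_p)$, and regularity is used only once. No result of [6] is assumed.

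The ingredients have earlier sources. Identity (7) below is a form of the relation behind the Kummer–Vandiver descent ([8], chap. 9) and Lemma 8 of [6]. The use of an unramified Kummer extension is also taken from these sources, and the growth of the valuation in our Lemma 4 is Kraus's step $n\mapsto 2n-1$. Freitas, Kraus and Siksek treat an $S$-unit equation by a similar maximality argument with square roots ([3], §4). Contraction of heights under division is familiar from the Mordell–Weil theorem ([7], chap. VIII). What we add is the one-variable formulation and the observation that the height estimate finishes the proof.

## 1. Statement of the results

Let $K$ be a number field and $p\ge5$ a $K$-regular prime.

**Theorem** (Kraus). *If $p$ is inert in $K$, then no elements $x,y,z$ of $O_K$ satisfy*

$$x^p+y^p+z^p=0,\qquad xyz\ne0,\qquad xyO_K+pO_K=O_K,\qquad z\in pO_K.\tag{1}$$

The proof occupies Sections 2 to 6. A few more lines give the following extension. Note that (1) requires every prime above $p$ to divide $z$.

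**Proposition.** *The same conclusion holds if $p$ is only assumed to be unramified in $K$.*

## 2. Notation

Fix a primitive $p$th root of unity $\zeta$ and put $L=K(\zeta)$. For a prime $\mathfrak q$ of $L$, let $v_{\mathfrak q}$ be the normalized valuation and $L_{\mathfrak q}$ the completion.

Until Section 7 we assume that $p$ is inert in $K$. The polynomial $((X+1)^p-1)/X$ is Eisenstein at $pO_K$, so $L$ has a single prime $\mathfrak p$ above $p$. Write $v=v_{\mathfrak p}$. For $i\not\equiv j \pmod p$ and $\mathfrak q\neq\mathfrak p$, we have

$$v(p)=p-1,\qquad v(\zeta^i-\zeta^j)=1,\qquad v_{\mathfrak q}(\zeta^i-\zeta^j)=0.\tag{2}$$

For each place $w$ of $L$, let $|\cdot|_w$ be the absolute value extending the usual real or $\ell$-adic one on $\mathbb Q$, and put $n_w=[L_w:\mathbb Q_w]/[L:\mathbb Q]$. The $n_w$ of the archimedean places add up to $1$. The height on $L$ is

$$H(\alpha/\beta)=\prod_w\max\bigl(|\alpha|_w,|\beta|_w\bigr)^{n_w}\qquad(\alpha\in L,\ \beta\in L^*).\tag{3}$$

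It is well defined by the product formula, and $H(\alpha^p)=H(\alpha)^p$.

We use three classical facts.

* **Hensel's lemma** ([1], chap. II, app. C). Let $f$ be a polynomial with integral coefficients in a field complete for a discrete valuation $v$. If $v(f(1))>2v(f'(1))$, then $f$ has a root $t$ in that field with $v(t-1)\ge v(f(1))-v(f'(1))$.
* **Hilbert's Theorem 94** ([5]). If a number field has a cyclic extension of odd prime degree $p$ which is unramified at every finite prime, then $p$ divides its class number.
* **Northcott's finiteness property** ([7], th. VIII.5.11). For every real $B$, only finitely many $\alpha\in L$ satisfy $H(\alpha)\le B$. (Their minimal polynomials over $\mathbb Z$ have bounded degree and bounded coefficients.)

## 3. Principle of the proof

Let $S$ be the set of $a\in L\setminus\{0,1\}$ with the following two properties.

1. $v(a-1)>2p$.
2. For every prime $\mathfrak q\neq\mathfrak p$, both $v_{\mathfrak q}(a)$ and $v_{\mathfrak q}(a-1)$ are multiples of $p$.

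A solution of (1) gives an element of $S$ (Lemma 1). We shall show that for every $a\in S$ there is $b\in S$ with

$$v(b-1)>v(a-1)\qquad\text{and}\qquad H(b)\le 16\,H(a)^{1/2}.\tag{4}$$

This forces $S$ to be empty. Otherwise, choose $B\ge256$ such that $S$ has an element of height at most $B$. There are finitely many such elements, so one of them, say $a$, has $v(a-1)$ maximal. The corresponding $b$ satisfies $H(b)\le16\sqrt B\le B$ and $v(b-1)>v(a-1)$, a contradiction.

## 4. Preliminary lemmas

**Lemma 1.** *If $x,y,z\in O_K$ satisfy (1), then $a=(-x/y)^p$ belongs to $S$.*

*Proof.* Both $a$ and $a-1=(z/y)^p$ are nonzero $p$th powers. Since $v(y)=0$ and $v(z)\ge p-1$, we have $v(a-1)\ge p(p-1)>2p$. ∎

From now on, $a$ is an arbitrary element of $S$.

**Lemma 2.** *There is $t\in L$ such that*

$$t^p=a\qquad\text{and}\qquad v(t-1)\ge v(a-1)-(p-1).\tag{5}$$

*Proof.* We have $v(a-1)>2v(p)$, so Hensel's lemma applied to $X^p-a$ gives $t\in L_{\mathfrak p}$ satisfying (5). As $\zeta\in L$, the extension $L(t)/L$ is cyclic of degree $1$ or $p$. The prime $\mathfrak p$ splits completely in it, because $L(t)\subset L_{\mathfrak p}$.

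Let $\mathfrak q\ne\mathfrak p$. By property 2 we can write $a=uc^p$ with $u,c\in L^*$ and $v_{\mathfrak q}(u)=0$. Then $L(t)$ is generated by a root of $X^p-u$, whose discriminant $\pm p^pu^{p-1}$ is a unit at $\mathfrak q$. So $\mathfrak q$ is unramified in $L(t)$.

Since $p$ is $K$-regular, Hilbert's Theorem 94 gives $L(t)=L$. ∎

Fix such a $t$. As $a\neq1$, none of the elements $t-\zeta^i$ is zero.

**Lemma 3.** *For each prime $\mathfrak q\ne\mathfrak p$, the integers $v_{\mathfrak q}(t-\zeta^i)$, $0\le i<p$, are all congruent modulo $p$.*

*Proof.* If $v_{\mathfrak q}(t)<0$, they all equal $v_{\mathfrak q}(t)$. Otherwise they are nonnegative, and by (2) at most one of them is nonzero. Their sum is $v_{\mathfrak q}(t^p-1)=v_{\mathfrak q}(a-1)$, a multiple of $p$, so each of them is a multiple of $p$. ∎

## 5. The element $b$ of $L$

Put $\varepsilon=2+\zeta+\zeta^{-1}$. Since $p\ge5$, both

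$$\varepsilon=\zeta^{-1}\Bigl(\frac{1-\zeta^2}{1-\zeta}\Bigr)^2\qquad\text{and}\qquad \varepsilon-1=\zeta^{-1}\,\frac{1-\zeta^3}{1-\zeta}$$

are units, by (2). Define

$$b=\frac{\varepsilon\,(t-\zeta)(t-\zeta^{-1})}{(t-\zeta^2)(t-\zeta^{-2})}.\tag{6}$$

The numerator minus the denominator is

$$\varepsilon\bigl(t^2-(\varepsilon-2)t+1\bigr)-\bigl(t^2-(\varepsilon^2-4\varepsilon+2)t+1\bigr)=(\varepsilon-1)(t-1)^2,$$

and therefore

$$b-1=\frac{(\varepsilon-1)(t-1)^2}{(t-\zeta^2)(t-\zeta^{-2})}.\tag{7}$$

**Lemma 4.** *We have $b\in S$ and $v(b-1)>v(a-1)$.*

*Proof.* By (6) and (7), each of $b$ and $b-1$ is a unit times a product of two quotients of the form $(t-\zeta^i)/(t-\zeta^j)$. Hence $b\ne0,1$, and Lemma 3 shows that $b$ has property 2.

By (5) we have $v(t-1)>1$, so $v(t-\zeta^{\pm2})=1$ by (2). Now (7) and (5) give

$$v(b-1)=2v(t-1)-2\ \ge\ 2v(a-1)-2p\ >\ v(a-1).$$

In particular $b$ has property 1. ∎

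## 6. End of the proof

It remains to bound $H(b)$. At a place $w$, the numerator and the denominator of (6) both have absolute value at most

$$c_w\max(1,|t|_w)^2,$$

where $c_w=1$ if $w$ is finite and $c_w=16$ if $w$ is archimedean. Indeed, in the latter case $|\varepsilon|_w\le4$ and $|t-\zeta^i|_w\le2\max(1,|t|_w)$. Formula (3) yields

$$H(b)\le16\,H(t)^2=16\,H(a)^{2/p}\le16\,H(a)^{1/2}.$$

Together with Lemma 4, this proves (4). So $S$ is empty by Section 3, and the theorem follows from Lemma 1. ∎

## 7. The proposition

Suppose now that $p$ is unramified in $K$. Then (2) holds with $v=v_{\mathfrak p}$, for all primes $\mathfrak p\mid p$ and $\mathfrak q\nmid p$ of $L$. The only new point is to find one root $t$ which satisfies (5) at every $\mathfrak p\mid p$.

Put $M=K(\varepsilon)$, so that $[L:M]=2$, and let $M_{\mathfrak p}$ be the closure of $M$ in $L_{\mathfrak p}$. The ramification index of $M_{\mathfrak p}$ over $\mathbb Q_p$ is at most $(p-1)/2$. Hence $\zeta\notin M_{\mathfrak p}$, and an element of $M_{\mathfrak p}$ has at most one $p$th root in $M_{\mathfrak p}$.

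Redefine $S$ as the set of $a\in M\setminus\{0,1\}$ which have property 1 at every prime $\mathfrak p\mid p$ of $L$ and property 2 at every prime $\mathfrak q\nmid p$ of $L$. Lemma 1 holds with the same proof.

Let $a\in S$. For each $\mathfrak p\mid p$, Hensel's lemma gives $t_{\mathfrak p}\in M_{\mathfrak p}$ satisfying (5) at $\mathfrak p$. Thus every $\mathfrak p\mid p$ splits completely in $L(\sqrt[p]{a})$, and the proof of Lemma 2 shows that $a=s^p$ for some $s\in L$. Taking norms gives $a^2=N_{L/M}(s)^p$, so

$$t=a^{-1}N_{L/M}(s)^{(p+1)/2}$$

is a $p$th root of $a$ in $M$. By uniqueness, $t=t_{\mathfrak p}$ in each $M_{\mathfrak p}$, and (5) holds at every $\mathfrak p\mid p$.

The element $b$ given by (6) is fixed by the automorphism $\zeta\mapsto\zeta^{-1}$ of $L/M$, so it lies in $M$. The proofs of Lemmas 3 and 4 and the height estimate apply unchanged. They show that $b\in S$ and that (4) holds at every $\mathfrak p\mid p$. The argument of Section 3, applied with any one of these primes, shows that $S$ is empty. ∎
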